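\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\fg{\mathfrak{g}}
\newcommand\fk{\mathfrak{k}}
\newcommand\fp{\mathfrak{p}}
\newcommand\CW{\mathcal{W}}
\newcommand\bC{\mathbb{C}}
\newcommand\bR{\mathbb{R}}
\newcommand\bH{\mathbb{H}}
\newcommand\al{\alpha}
\newcommand\wti[1]{\widetilde{#1}}
\newcommand\End{\operatorname{End}}
\newcommand\ad{\operatorname{ad}}

\begin{document}

\title{A short proof of the commutator formulas for\\ symplectic Dirac operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the formulas of Ciubotaru, De Martino and Meyer for the commutator $[D^+,D^-]$ of two symplectic Dirac elements. For a graded affine Hecke algebra, the formula is the average of a trivial identity and its conjugate by the longest element of the Weyl group. For a quadratic Lie algebra, it comes from one graded component of the invariance of the Casimir tensor.
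\end{abstract}

\section{Introduction}

Parthasarathy \cite{Pa} expressed the square of the Dirac operator of a symmetric space through Casimir elements. When the Clifford algebra is replaced by a Weyl algebra, the square gives way to the commutator of two operators; see \cite{CGLR} and, for homogeneous spaces with an invariant polarisation, \cite{CLMP}. Ciubotaru, De Martino and Meyer \cite{CDM} attached such a pair $(D^+,D^-)$ to every $\mathbb Z/2$-graded quadratic Lie algebra and to every graded affine Hecke algebra $\bH$. Their main result is the formula for $[D^+,D^-]$ in these two settings \cite[Theorems 3.3 and 4.5]{CDM}. In this paper, we reprove both formulas in full (Theorems \ref{t:Lie} and \ref{t:Hecke}).

The Hecke algebra formula is the harder one. Its proof in \cite{CDM} regards $\bH$ as a Drinfeld Hecke algebra, with generators $\wti v=v-T_v$, and carries the defining skew-symmetric forms into the Weyl algebra. It takes as known the two identities
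\begin{equation}\label{e:inputs}
[\wti u,\wti v]=-[T_u,T_v],\qquad \sum_i\wti{v^i}\,\wti{v_i}=\Omega_\bH-\Omega_W
\end{equation}
of Ram and Shepler \cite[\S3]{RS} and Barbasch, Ciubotaru and Trapa \cite[Proposition 2.10, Theorem 2.11]{BCT}. In \cite{BCT}, the first rests on a formula for $wvw^{-1}$, proved by induction on the length of $w$, and on a cancellation among pairs of positive roots. The second has a separate proof, which uses a star operation of $\bH$.

None of these steps is needed here. We write $D^\pm=X^\pm-T^\pm$, where $X^\pm$ is built from the \emph{commuting} generators of $\bH$ and $T^\pm$ is a half-sum over the positive roots. Commutativity gives $[X^+,X^-]=-\Omega_\bH\otimes1$. The longest element $w_0$ fixes $D^\pm$ and changes the sign of $T^\pm$, just as it changes the sign of $\rho$. Averaging over $\{1,w_0\}$ therefore gives
\[
[D^+,D^-]+[T^+,T^-]=-\Omega_\bH\otimes1,
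\]
and this becomes the required formula when $[T^+,T^-]$ is multiplied out. We use only the defining relations of $\bH$ and the first properties of root systems. Both identities \eqref{e:inputs} come out as consequences (Remark \ref{r:inputs}).

For Lie algebras the original proof is already brief, and the saving is more modest: its calculation with triple sums of structure constants is replaced by the standard invariance of the Casimir tensor.

The closest earlier argument is the proof of \cite[Theorem 2.11]{BCT}, which obtains the second identity in \eqref{e:inputs} by expanding $\wti v=\frac12(v-v^*)$ in $\sum_i\wti{v_i}\,\wti{v^i}$. The star operation there is that of Barbasch and Moy \cite{BM}, and its description by $w_0$ is known, see \cite[\S3.2]{COT}. Calvert \cite{Ca} has studied the sum of the orthogonal Dirac element and a group algebra element which anticommutes with it, so that no mixed terms occur in the square. The invariance of $D^\pm$ and the centrality statements that we need are also known (\cite[Lemma 2.4, Proposition 2.10]{BCT}, \cite{CDM}), and we include direct proofs. What is added here is the observation that a single application of $w_0$ to $[X^+,X^-]$ yields the entire formula.

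\section{Preliminaries: Weyl algebra}\label{s:Weyl}

Let $V$ be a finite-dimensional vector space over a field of characteristic $0$, and let $B$ be a nondegenerate symmetric bilinear form on $V$. Define $\iota:V^*\to V$ by $B(\iota(\lambda),v)=\lambda(v)$, and put $B(\lambda,\mu)=\mu(\iota(\lambda))$ for $\lambda,\mu\in V^*$. A basis $\{v_i\}$ of $V$ has a dual basis $\{v_i^*\}$ in $V^*$ and a $B$-dual basis $v^i=\iota(v_i^*)$ in $V$.

The Weyl algebra $\CW=\CW(V\oplus V^*)$ is generated by $V\oplus V^*$, subject to
\[
[u,v]=[\lambda,\mu]=0,\qquad[\lambda,u]=\lambda(u)\qquad(u,v\in V,\ \lambda,\mu\in V^*).
\]
Thus, if $A$ is any unital associative algebra and $a,b\in A$, then in $A\otimes\CW$
\begin{equation}\label{e:rule}
[a\otimes u,\,b\otimes\lambda]=[a,b]\otimes u\lambda-\lambda(u)\,ba\otimes1.
\end{equation}
This rule is also the starting point of \cite{CDM}.

The linear map $\nu':\End(V)\to\CW$, $\nu'(f)=\sum_if(v_i)v_i^*$, sends the operator $v\mapsto\lambda(v)u$ to $u\lambda$. It preserves commutators, because these operators obey the same relations as their images:
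\begin{equation}\label{e:gl}
[u\lambda,v\mu]=\lambda(v)\,u\mu-\mu(u)\,v\lambda.
\end{equation}

\section{Lie algebras}

Let $\fg$ be a finite-dimensional Lie algebra over a field of characteristic $0$, with a nondegenerate invariant symmetric form $B$ and a $B$-orthogonal $\mathbb Z/2$-grading $\fg=\fk\oplus\fp$. Choose $B$-dual bases $\{w_a\},\{w^a\}$ of $\fk$ and $\{z_i\},\{z^i\}$ of $\fp$. The Casimir elements are $\Omega(\fk)=\sum_aw_aw^a$ and $\Omega(\fg)=\Omega(\fk)+\sum_iz^iz_i$. Take $V=\fp$ in section \ref{s:Weyl}. The symplectic Dirac elements of $U(\fg)\otimes\CW$ are
\[
D^+=\sum_iz_i\otimes z^i,\qquad D^-=\sum_iz_i\otimes z_i^*.
\]
For $x\in\fk$, set $\nu(x)=\nu'(\ad x|_\fp)=\sum_j[x,z_j]z_j^*$ and $\Delta(x)=x\otimes1+1\otimes\nu(x)$. Both maps are Lie algebra homomorphisms, so they extend to $U(\fk)$.

\begin{thm}[{\cite[Theorem 3.3]{CDM}}]\label{t:Lie}
The elements $D^\pm\in U(\fg)\otimes\CW$ satisfy
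\begin{align*}
[D^+,D^-]&=\big(-\Omega(\fg)+\Omega(\fk)\big)\otimes1-\sum_aw_a\otimes\nu(w^a)\\
&=\Big(-\Omega(\fg)+\frac32\Omega(\fk)\Big)\otimes1-\frac12\Delta(\Omega(\fk))+\frac12\cdot1\otimes\nu(\Omega(\fk)).
\end{align*}
\end{thm}

\begin{proof}
The tensor $\sum_iz_i\otimes z^i+\sum_aw_a\otimes w^a\in\fg\otimes\fg$ corresponds under $B$ to the identity of $\fg$, so it is annihilated by $\ad z_j$. The component of this relation in $\fk\otimes\fp$ is
\[
\sum_i[z_i,z_j]\otimes z^i=-\sum_aw_a\otimes[w^a,z_j].
\]
Together with \eqref{e:rule}, this gives the first formula:
\[
[D^+,D^-]+\sum_iz^iz_i\otimes1=\sum_{i,j}[z_i,z_j]\otimes z^iz_j^*=-\sum_aw_a\otimes\nu(w^a).
\]
The second is a rewriting of the first. Indeed, $\sum_aw_a\otimes w^a$ is symmetric, and so $\Delta(\Omega(\fk))=\Omega(\fk)\otimes1+2\sum_aw_a\otimes\nu(w^a)+1\otimes\nu(\Omega(\fk))$.
\end{proof}

\section{Graded Hecke algebras}

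\subsection{The graded affine Hecke algebra}

Let $\Phi\subset V_0^*$ be a reduced real root system, with coroots $\al^\vee\in V_0$, reflections $s_\al(v)=v-\al(v)\al^\vee$ and Weyl group $W$. It need not be irreducible or crystallographic, and it need not span $V_0^*$. We apply section \ref{s:Weyl} to $V=\bC\otimes_\bR V_0$ and to the bilinear extension $B$ of a $W$-invariant inner product on $V_0$. Then $\iota$ is $W$-equivariant and $\al^\vee$ is a multiple of $\iota(\al)$.

Choose a positive system $\Phi^+$, with simple roots $\Pi$. Besides $ws_\al w^{-1}=s_{w\al}$, we use three facts \cite[\S\S1.4, 1.5, 1.8]{Hu}: the simple reflections generate $W$; for $\al\in\Pi$, the reflection $s_\al$ permutes $\Phi^+\setminus\{\al\}$; and the longest element $w_0\in W$ maps $\Phi^+$ onto $-\Phi^+$.

Let $k:\Phi\to\bC$ be a $W$-invariant function. Lusztig's graded affine Hecke algebra $\bH$ \cite{Lu} is generated by $\bC[W]$ and the commutative algebra $S(V)$, subject to
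\begin{equation}\label{e:cross}
v\cdot s_\al-s_\al\cdot s_\al(v)=k_\al\al(v)\qquad(v\in V,\ \al\in\Pi).
\end{equation}

\subsection{The elements $\Omega_\bH$, $\Omega_W$ and $\Omega'_W$}

Set $\Omega_\bH=\sum_iv_iv^i\in\bH$, which does not depend on the basis, and
\[
\Omega_W=\frac14\sum_{\al,\beta>0}k_\al k_\beta B(\al,\beta)\,s_\al s_\beta,\qquad
\Omega'_W=\frac1{16}\sum_{\al,\beta>0}\frac{k_\al k_\beta}{B(\al^\vee,\beta^\vee)}\,[s_\al,s_\beta]^2.
\]
If $B(\al^\vee,\beta^\vee)=0$, then $[s_\al,s_\beta]=0$. Here and below, a term with this vanishing denominator is read as $0$.

\begin{lm}\label{l:central}
The element $\Omega_\bH$ is central in $\bH$, and $\Omega_W$, $\Omega'_W$ are central in $\bC[W]$.
\end{lm}

\begin{proof}
It is enough to show that all three commute with $s=s_\gamma$, for $\gamma\in\Pi$. Take an orthonormal basis with $v_1\in\bR\gamma^\vee$. By \eqref{e:cross}, $s$ commutes with $v_i$ for $i>1$, and $v_1s+sv_1$ is a scalar. Hence $[\Omega_\bH,s]=[v_1^2,s]=[v_1,v_1s+sv_1]=0$.

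In $\Omega_W$ we may replace $s_\al s_\beta$ by $\frac12(s_\al s_\beta+s_\beta s_\al)$. In both sums, conjugation by $s$ permutes the terms with $\gamma\notin\{\al,\beta\}$. It fixes each remaining term, since there it interchanges $s_\al s_\beta$ and $s_\beta s_\al$.
\end{proof}

We write $\nu'([s_\al,s_\beta])$ for the image under $\nu'$ of the operator by which $[s_\al,s_\beta]$ acts on $V$. Since $\nu'(1-s_\al)=\al^\vee\al$ and $\al(\beta^\vee)\al^\vee=B(\al^\vee,\beta^\vee)\iota(\al)$, equation \eqref{e:gl} gives
\begin{equation}\label{e:nu}
\nu'([s_\al,s_\beta])=[\al^\vee\al,\beta^\vee\beta]=B(\al^\vee,\beta^\vee)\big(\iota(\al)\beta-\iota(\beta)\al\big).
\end{equation}
As in \cite{CDM}, the symbols $\nu'(\Omega'_W)$ and $\Delta(\Omega'_W)$ are understood term by term. They are obtained from the sum defining $\Omega'_W$ on replacing $[s_\al,s_\beta]$ by $\nu'([s_\al,s_\beta])$ and by $[s_\al,s_\beta]\otimes1+1\otimes\nu'([s_\al,s_\beta])$, respectively.

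\subsection{Symplectic Dirac elements}

For $v\in V$, put $T_v=\frac12\sum_{\al>0}k_\al\al(v)s_\al$ and $\wti v=v-T_v$. The symplectic Dirac elements of $\bH\otimes\CW$ are
\[
D^+=\sum_i\wti{v_i}\otimes v^i,\qquad D^-=\sum_i\wti{v_i}\otimes v_i^*.
\]
To treat them together, write $\lambda^+=\iota(\lambda)$ and $\lambda^-=\lambda$ for $\lambda\in V^*$. Since $\sum_i\al(v_i)v_i^*=\al$, we have $D^\pm=X^\pm-T^\pm$, where
\[
X^\pm=\sum_iv_i\otimes(v_i^*)^\pm,\qquad T^\pm=\frac12\sum_{\al>0}t_\al^\pm,\qquad t_\al^\pm=k_\al s_\al\otimes\al^\pm\quad(\al\in\Phi).
\]
The action of $W$ on $V\oplus V^*$ preserves the relations of $\CW$. Hence $W$ acts on $\bH\otimes\CW$ by the algebra automorphisms $w(h\otimes p)=whw^{-1}\otimes w(p)$.

\begin{lm}\label{l:w0}
The elements $D^\pm$ are fixed by $W$, while $w_0(T^\pm)=-T^\pm$.
\end{lm}

\begin{proof}
We have $w(t_\beta^\pm)=t_{w\beta}^\pm$ and $t_{-\beta}^\pm=-t_\beta^\pm$. Therefore $w_0(T^\pm)=-T^\pm$, and $s(T^\pm)=T^\pm-t_\al^\pm$ for a simple reflection $s=s_\al$. By \eqref{e:cross}, $svs=s(v)+k_\al\al(v)s$. Since $X^\pm$ does not depend on the basis,
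\[
s(X^\pm)=\sum_is(v_i)\otimes s(v_i^*)^\pm+k_\al s\otimes s(\al)^\pm=X^\pm-t_\al^\pm.
\]
So every simple reflection fixes $X^\pm-T^\pm$.
\end{proof}

Let $\Phi_2^+$ be the set of two-element subsets of $\Phi^+$.

\begin{thm}[{\cite[Theorem 4.5]{CDM}}]\label{t:Hecke}
The elements $D^\pm\in\bH\otimes\CW$ satisfy
\begin{align*}
[D^+,D^-]&=(-\Omega_\bH+\Omega_W)\otimes1-\frac14\sum_{\{\al,\beta\}\in\Phi_2^+}\frac{k_\al k_\beta}{B(\al^\vee,\beta^\vee)}\,[s_\al,s_\beta]\otimes\nu'([s_\al,s_\beta])\\
&=(-\Omega_\bH+\Omega_W+\Omega'_W)\otimes1-\Delta(\Omega'_W)+1\otimes\nu'(\Omega'_W),
\end{align*}
with $\Omega_\bH\in Z(\bH)$ and $\Omega_W,\Omega'_W\in\bC[W]^W$.
\end{thm}

\begin{proof}
The last assertion is Lemma \ref{l:central}. The $v_i$ commute in $\bH$, so \eqref{e:rule} gives $[X^+,X^-]=-\Omega_\bH\otimes1$. By Lemmas \ref{l:central} and \ref{l:w0}, this identity and its image under $w_0$ read
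\[
[D^++T^+,\,D^-+T^-]=-\Omega_\bH\otimes1,\qquad[D^+-T^+,\,D^--T^-]=-\Omega_\bH\otimes1.
\]
Their average is
\begin{equation}\label{e:main}
[D^+,D^-]+[T^+,T^-]=-\Omega_\bH\otimes1.
\end{equation}
Again by \eqref{e:rule},
\[
[T^+,T^-]=E-\Omega_W\otimes1,\qquad\text{where }E=\frac14\sum_{\al,\beta>0}k_\al k_\beta\,[s_\al,s_\beta]\otimes\iota(\al)\beta.
\]
Combine the terms $(\al,\beta)$ and $(\beta,\al)$ of $E$ and use \eqref{e:nu}. Then \eqref{e:main} becomes the first formula, whose last term is $-E$. For the second, expand the squares in $\Delta(\Omega'_W)$. Each element of $\Phi_2^+$ arises from two ordered pairs, so $\Delta(\Omega'_W)=\Omega'_W\otimes1+E+1\otimes\nu'(\Omega'_W)$.
\end{proof}

\begin{rem}\label{r:inputs}
We have $T^\pm=\sum_iT_{v_i}\otimes(v_i^*)^\pm$, and the elements $v^iv_j^*$ and $1$ of $\CW$ are linearly independent. Expanding \eqref{e:main} by \eqref{e:rule} and comparing their coefficients, we recover the two identities \eqref{e:inputs}.
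\end{rem}

\begin{rem}
The argument also applies to the orthogonal Dirac element. Let $C(V)$ be the Clifford algebra with $v^2=-B(v,v)$, and define $D,X,T\in\bH\otimes C(V)$ by the expressions for $D^+,X^+,T^+$. The proof of Lemma \ref{l:w0} is unchanged, and $X^2=-\Omega_\bH\otimes1$ because the $v_i$ commute in $\bH$. Averaging over $\{1,w_0\}$ gives $D^2=-\Omega_\bH\otimes1-T^2$, which is a form of \cite[Theorem 3.5]{BCT}.
\end{rem}

\end{document}
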